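\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\daimon}{\maltese}
\newcommand{\Dai}{\mathfrak{Dai}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\view}[1]{\ulcorner #1\urcorner}
\newcommand{\views}[1]{\ulcorner\!\ulcorner #1\urcorner\!\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
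\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Pl}{Pl}

\title{MALL Behaviours via Arenas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In Girard's Ludics a type is a behaviour, that is, a set of designs equal to its
bi-orthogonal. Fouquer\'e and Quatrini showed that the behaviours built from the
constants by the multiplicative and additive connectives are exactly the finite
regular ones, regularity being a closure property of the paths that interaction can
visit. We give a short proof of this theorem from the definitions. Both classes are
identified with the behaviours of finite arenas. The behaviour of an arena is
described by two conditions on chronicles, from which the connectives can be read
off. Regularity is handled by one induction on the last jump of a play. The proof
needs no cliques of paths, no projection of a path on the factors of a tensor, and
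no appeal to associativity or internal completeness.
\end{abstract}

\section{Introduction}

\subsection{Context}
Ludics~\cite{Gir01} starts from untyped objects, the designs, and from an interaction
between them that abstracts cut elimination. Types are derived from interaction: a
behaviour is the set of all designs that pass some family of tests. The formulas of
polarized multiplicative-additive Linear Logic (MALL) without variables denote
behaviours, but many behaviours denote no formula.

The main result of Fouquer\'e and Quatrini in~\cite[Section~4.2]{FQ18} separates the
two kinds by looking only at interaction. A behaviour denotes a formula if and only if
it is \emph{finite} and \emph{regular}. Finiteness says that its incarnation consists
of finitely many finite designs. Regularity says that its visitable paths, and those
of its orthogonal, are closed under prefixes, daimons, views and legal shuffles.

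\subsection{Ludics and Game Semantics}
Faggian and Hyland~\cite{FH02} presented designs as innocent strategies, in the sense
of Hyland and Ong~\cite{HO00}, on one universal arena. Basaldella and
Faggian~\cite{BF11} develop this dictionary further. In Game Semantics each formula
has an arena of its own, which is essentially its syntax tree once connectives of the
same polarity are grouped~\cite{And92}; see Laurent~\cite{Lau02} for the polarized
case. We borrow this notion. In these terms, the theorem says that a finite behaviour
comes from an arena exactly when it is regular.

\subsection{Earlier work on regular behaviours}
The proof in~\cite{FQ18} goes by induction on the connectives, and its hard case is
the tensor. It shows that the components of a legal shuffle are legal, and deduces
that regularity of sets of paths is preserved and reflected by shuffle. It then returns
from sets of paths to behaviours. That step uses the description of incarnated designs
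as saturated maximal cliques of paths, which builds on~\cite{FQ13}, the theory of
ludicable sets, and Girard's internal completeness theorem. Additives require a further
reduction to the non-additive case.

Pavaux~\cite{Pav17} gave another proof that the connectives preserve regularity, in
Terui's computational Ludics~\cite{Ter11}. It rests on a description of the visitable
paths of an arbitrary tensor. That description is also proved in the annex
of~\cite{FQ18}, using associativity of interaction at the level of paths. Naibo and
Takahashi~\cite{NT20} later used regularity in a study of proof-theoretic harmony.

\subsection{Our aim}
We prove both directions of the theorem of Fouquer\'e and Quatrini, additives
included, without any of these tools. Only definitions are taken from the literature.
As in~\cite{FQ18}, orthogonality is presented by means of paths. The other results
of~\cite{FQ18}, on ludicable sets and oriented tensors, are neither used nor reproved.

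\subsection{Our methodology}
The earlier proofs have to decompose the paths of a tensor. A path may go back and
forth between the two factors, so its projections must be shown to be legal and
visitable. A \emph{chronicle}, by contrast, enters one factor and never leaves it. We
therefore treat the connectives on chronicles only, and we treat paths without
mentioning any connective. Arenas link the two parts.
\begin{itemize}
\item To a finite arena $A$ we attach the set $\sem A$ of designs that accept every
action allowed by $A$ and answer within $A$. It is the only behaviour whose visitable
paths are the legal paths over $A$.
\item The sets $\sem A$ are exactly the MALL behaviours. Since they are already known
to be behaviours, every bi-orthogonal closure in the definition of the connectives can
be dropped.
\item A behaviour is regular exactly when its visitable paths are the legal paths over
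some arena.
\end{itemize}
Several ingredients come from earlier work. The last item is proved for non-additive
sets of paths in~\cite[Section~4.2]{FQ18}, by successive inductions on positive and on
negative jumps, and Pavaux~\cite{Pav17} reads regularity in the same way. We keep the
idea of cutting at the last jump, but use a single self-dual induction that also covers
the additives. Our threads are the trivial chronicles of~\cite{FQ18}, and our test
designs are the completions of~\cite{FQ18} cut down to an arena. Testing a design along
one of its branches is the usual method for separation and completeness in
Ludics~\cite{Gir01,BT10}. What is new here is the route through $\sem A$, which removes
the analysis of tensor paths.

\subsection{Content of the paper}
Section~\ref{sec:ludics} gives the definitions and two elementary lemmas.
Section~\ref{sec:arenas} constructs the behaviour of a finite arena.
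Section~\ref{sec:mall} deals with the connectives, then with regularity, and ends with
the theorem. The annex compares our conventions with those of~\cite{FQ18}.

\section{Ludics in Terms of Plays}\label{sec:ludics}

An \emph{address} is a finite sequence of natural numbers. A \emph{proper action} is a
triple $\kappa=(\pi,\sigma,I)$ made of a polarity $\pi\in\{+,-\}$, an address $\sigma$
called its \emph{focus}, and a finite set $I\subset\mathbb N$ called its
\emph{ramification}. It \emph{justifies} the actions of opposite polarity whose focus
is $\sigma.i$ with $i\in I$. Reversing its polarity gives $\ov\kappa$, and this
notation extends to sequences and to sets of sequences. There is one more action, the
\emph{daimon} $\daimon$, which is positive.

A \emph{base} is either $\vdash\xi$ (positive) or $\xi\vdash$ (negative), and these two
are \emph{opposite}. They are the bases on which formulas are interpreted.

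\subsection{Paths, Chronicles and Designs}

\begin{defi}[Justified sequence]
A \emph{justified sequence} on $\vdash\xi$ or $\xi\vdash$ is a finite sequence of
actions of alternating polarities such that:
\begin{itemize}
\item the first action has the polarity of the base, and has focus $\xi$ if it is
proper;
\item every later proper action is justified by an earlier action, its
\emph{justifier};
\item proper actions have distinct foci, and $\daimon$ can only come last.
\end{itemize}
It is \emph{positive-ended} or \emph{negative-ended} according to its last action. The
empty sequence $\epsilon$ counts as negative-ended on $\vdash\xi$ and as positive-ended
on $\xi\vdash$.
\end{defi}

Justifiers are unique because foci are distinct. On a given base, the polarity of a
proper action is determined by the length of its focus. If $s$ is $\daimon$-free, then
$\ov s$ is a justified sequence on the opposite base, and exactly one of $s$ and
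$\ov s$ is negative-ended.

\begin{defi}[View, path, chronicle]
The \emph{view} of a justified sequence is given by $\view\epsilon=\epsilon$,
$\view{s\kappa^+}=\view s\kappa^+$ and $\view{s\kappa^-}=\view r\kappa^-$. Here $r$ is
the prefix of $s$ that ends with the justifier of $\kappa^-$, and $r=\epsilon$ if
$s=\epsilon$. We write $\views s$ for the set of views of the prefixes of $s$.

A \emph{path} is a justified sequence such that, for each prefix $s\kappa^+$ with
$s\ne\epsilon$ and $\kappa^+$ proper, the justifier of $\kappa^+$ occurs in $\view s$.
A \emph{chronicle} is a justified sequence in which each negative action, unless it
comes first, is justified by its predecessor.
\end{defi}

A chronicle is its own view, hence a path. By induction on a path $s$, the view
$\view s$ is a subsequence of $s$ with the same last action, it is a chronicle, and its
prefixes belong to $\views s$.

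\begin{defi}[Design]
A \emph{design} is a prefix-closed set $\D$ of chronicles on one base that contains
$\epsilon$ and satisfies the following conditions.
\begin{itemize}
\item[(D1)] For each negative-ended $c\in\D$ there is exactly one action $\kappa^+$
with $c\kappa^+\in\D$. We call it the \emph{answer} of $\D$ to $c$.
\item[(D2)] If $c\kappa_1^-w_1$ and $c\kappa_2^-w_2$ are in $\D$, and
$\kappa_1^-,\kappa_2^-$ have distinct foci, then $w_1$ and $w_2$ have no focus in
common.
\end{itemize}
A path $s$ is a \emph{path of} $\D$ if $\views s\subseteq\D$.
\end{defi}

\subsection{Interaction and Visitable Paths}

\begin{defi}[Play, legal path]
A \emph{play} is a $\daimon$-free path $s$ such that $\ov s$ is also a path. Put
$\wh s=s$ if $s$ is positive-ended, and $\wh s=s\daimon$ otherwise. The \emph{legal
paths} are the paths $\wh s$ where $s$ is a play. The \emph{dual} of $\wh s$ is
$\wh{\ov s}$.
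\end{defi}

Prefixes of plays are plays. An action justified by its predecessor always meets the
requirement in the definition of paths, so every $\daimon$-free chronicle is a play.

\begin{defi}[Orthogonality]
Let $\D$ and $\E$ be designs on opposite bases. A play $s$ is \emph{common} to
$(\D,\E)$ if $s$ is a path of $\D$ and $\ov s$ is a path of $\E$. It is a
\emph{dispute} of $(\D,\E)$ if moreover $\wh s$ is a path of $\D$ and $\wh{\ov s}$ is a
path of $\E$. We write $\D\perp\E$ when a dispute exists.
\end{defi}

These notions are symmetric: one may exchange $\D$ with $\E$ and $s$ with $\ov s$. The
next lemma records the standard facts that interaction is linear and deterministic.

\begin{lem}\label{lem:step}
Let $s$ be a negative-ended play common to $(\D,\E)$, and let $\kappa$ be the answer of
$\D$ to $\view s$.
\begin{enumerate}
\item If $\kappa$ is proper, then $s\kappa$ is a play.
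\item If $t$ is a dispute of $(\D,\E)$, then $s\kappa$ is a prefix of $\wh t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sequence $\view s\kappa$ is a chronicle and $\ov\kappa$ is negative, so we need
only check that the focus of $\kappa$ is not used in $s$. Suppose that $s$ has a prefix
$r\kappa'$ where $\kappa'$ has that focus. Then $\kappa'$ is positive, and both
$\view r\kappa'$ and $\view s\kappa$ lie in $\D$. The action $\kappa'$ does not occur
in $\view s$, since the foci of $\view s\kappa$ are distinct. The last action of
$\view s$ does not occur in $r\kappa'$. So neither of $\view r\kappa'$ and $\view s$ is
a prefix of the other, and by (D1) they first differ on negative actions. These are two
actions of $s$, so their foci are distinct. By (D2), $\kappa'$ and $\kappa$ have
distinct foci, a contradiction.

(2) We use induction on the length of $s$. If $s\neq\epsilon$, the last action of
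$\ov s$ is an answer of $\E$. The induction hypothesis for $(\E,\D)$ then shows that
$\ov s$ is a prefix of $\ov t$. So in all cases $s$ is a prefix of $\wh t$, and a
strict one because $\wh t$ is positive-ended. As $\wh t$ is a path of $\D$, its next
action is the answer of $\D$ to $\view s$.
\end{proof}

Applying (2) on the side where the last action is positive, we see that every common
play is a prefix of every dispute. Hence two designs have at most one dispute.

\begin{defi}[Behaviour, visitable path, finiteness]
For a set $X$ of designs on one base, $X^\perp$ is the set of designs orthogonal to all
members of $X$. A \emph{behaviour} is a set $\B$ with $\B=\B^{\perp\perp}$. Let $W_\B$
be the set of disputes of pairs in $\B\times\B^\perp$. The set of \emph{visitable
paths} of $\B$ is $V_\B=\{\wh s\ ;\ s\in W_\B\}$.

The \emph{incarnation} of $\D\in\B$ is the union of the sets $\views{\wh s}$, where $s$
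ranges over the disputes of $\D$ with members of $\B^\perp$. The behaviour $\B$ is
\emph{finite} if its designs have finitely many incarnations and each of these is
finite.
\end{defi}

Clearly $W_{\B^\perp}=\ov{W_\B}$. The positive design $\Dai=\{\epsilon,\daimon\}$ is
orthogonal to every design on the opposite base. So is the negative design that answers
$\daimon$ to every first action. Thus no behaviour is empty, and $\epsilon\in W_\B$
because $\epsilon$ is the dispute of $\Dai$ with any design.

\begin{lem}\label{lem:finite}
A behaviour $\B$ is finite if and only if $W_\B$ is finite.
\end{lem}

\begin{proof}
$\B$ is finite exactly when the union of all the incarnations is finite. This union is
$\bigcup_{s\in W_\B}\views{\wh s}$, which is finite if $W_\B$ is. Conversely, each
action of a play of $W_\B$ ends a chronicle of the union, and a play never repeats an
action.
\end{proof}

\section{From Arenas to Behaviours}\label{sec:arenas}

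\subsection{Arenas}

\begin{defi}[Thread, arena]
A play is \emph{trivial} if each action after the first is justified by its
predecessor. The \emph{thread} of a proper action $\kappa$ in a justified sequence is
the subsequence made of $\kappa$, its justifier, the justifier of that action, and so
on back to the first action. It is a trivial play.

An \emph{arena} is a prefix-closed set $A$ of trivial plays on one base, containing
$\epsilon$. A justified sequence is \emph{over} $A$ if the threads of all its proper
actions are in $A$. We write $\Pl(A)$ for the set of plays over $A$.
\end{defi}

The set $\ov A$ is an arena on the opposite base, and $\Pl(\ov A)=\ov{\Pl(A)}$. We have
$A\subseteq\Pl(A)$, each action of a play over $A$ ends an element of $A$, and plays do
not repeat actions. So $\Pl(A)$ is finite if and only if $A$ is.

Because justifiers are unique, an action has the same thread in a justified sequence as
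in any justified subsequence (on the same base) that contains it. We shall often use
the following consequence.
\begin{quote}
$(\ast)$\quad If $s$ is over $A$, so are its justified subsequences, for instance its
prefixes and, when $s$ is a path, their views. Conversely, $s$ is over $A$ if each of
its proper actions lies in a justified subsequence that is over $A$.
\end{quote}

\begin{exa}
Let $a=(+,\xi,\{1\})$, $a'=(+,\xi,\{1,2\})$ and $b=(-,\xi.1,\emptyset)$, and let
$A=\{\epsilon,\,a,\,ab,\,a'\}$. The play $a'b$ uses only actions that occur in $A$, but
it is not over $A$. This is why, with additives, we record threads and not just actions.
\end{exa}

\subsection{The Behaviour of a Finite Arena}

\begin{defi}[Designs of an arena]
For an arena $A$, let $\sem A$ be the set of designs $\D$ on the base of $A$ such that,
for every $c\in\D$ over $A$:
\begin{itemize}
\item[$(+)$] if $c$ is negative-ended and $\kappa^+$ is the answer of $\D$ to $c$, then
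$c\kappa^+$ is over $A$;
\item[$(-)$] every chronicle $c\kappa^-$ over $A$ belongs to $\D$.
\end{itemize}
\end{defi}

The answer $\daimon$ always satisfies $(+)$, and nothing is required of chronicles that
are not over $A$. The next three lemmas show that interaction stays over $A$, that it
reaches every play over $A$, and that these plays suffice to recognize the members of
$\sem A$.

\begin{lem}\label{lem:sound}
Let $A$ be finite, $\D\in\sem A$ and $\E\in\sem{\ov A}$. Then $\D\perp\E$, and their
dispute is over $A$.
\end{lem}

\begin{proof}
The play $\epsilon$ is common to $(\D,\E)$ and $\Pl(A)$ is finite, so there is a
longest common play $s$ over $A$. By symmetry we may assume that $s$ is negative-ended.
Let $\kappa$ be the answer of $\D$ to $\view s$. If $\kappa=\daimon$, then $s$ is the
dispute and we are done.

Otherwise $s\kappa$ is a play by Lemma~\ref{lem:step}(1), and it is a path of $\D$. By
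$(+)$ the chronicle $\view s\kappa$ is over $A$, hence so is $s\kappa$ by $(\ast)$. The
view of $\ov{s\kappa}$ is then a chronicle $c\ov\kappa$ over $\ov A$, with
$c\in\views{\ov s}\subseteq\E$. By $(-)$ it belongs to $\E$. So $s\kappa$ is a longer
common play over $A$, a contradiction.
\end{proof}

\begin{lem}\label{lem:test}
For each $s\in\Pl(A)$ there is a design $\T_s\in\sem A$ such that $\wh s$ is a path of
$\T_s$ and every path of $\T_s$ is over $A$.
\end{lem}

\begin{proof}
Let $C=\views{\wh s}$ and
\[
\T_s=C\cup\{\,c\kappa^-,\ c\kappa^-\daimon\ ;\ c\in C
\text{ and $c\kappa^-$ is a chronicle over $A$ that is not in $C$}\,\}.
\]
This is a prefix-closed set of chronicles over $A$, and we check that it is a design.

For (D1), a negative-ended $c\in C$ is the view of exactly one prefix of $\wh s$,
determined by its last action. Its only answer is the action that follows this prefix
in $\wh s$. An added chronicle $c\kappa^-$ has $\daimon$ as its only answer.

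For (D2), suppose that $c\kappa_1^-w_1$ and $c\kappa_2^-w_2$ are in $\T_s$, and that
$w_1$ and $w_2$ contain actions with the same focus. We may take these actions to be
positive: if they are negative, replace them by their predecessors, which are their
justifiers. A chronicle of $\T_s$ that ends with a proper positive action lies in $C$.
It is determined by the focus of that action, since the foci of $s$ are distinct. Hence
$\kappa_1^-=\kappa_2^-$.

All chronicles of $\T_s$ are over $A$. This gives $(+)$, and by $(\ast)$ every path of
$\T_s$ is over $A$. Condition $(-)$ holds because every positive-ended $\daimon$-free
chronicle of $\T_s$ lies in $C$.
\end{proof}

\begin{lem}\label{lem:recognize}
Let $Y$ be a set of designs such that every play over $\ov A$ is a path of some member
of $Y$. If $\D\in Y^\perp$ and all disputes of $\D$ with members of $Y$ are over $A$,
then $\D\in\sem A$.
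\end{lem}

\begin{proof}
Let $c\in\D$ be over $A$. Recall that $\daimon$-free chronicles are plays and are their
own views.

$(+)$ Suppose that $c$ is negative-ended, with answer $\kappa$. Choose $\E\in Y$ having
$\ov c$ as a path, and let $t$ be the dispute of $(\D,\E)$. By
Lemma~\ref{lem:step}(2), $c\kappa$ is a prefix of $\wh t$, so it is over $A$.

$(-)$ Suppose that $c\kappa$ is a chronicle over $A$, with $\kappa$ negative. Choose
$\E\in Y$ having $\ov{c\kappa}$ as a path, and let $t$ be the dispute of $(\D,\E)$. The
play $\ov c$ is common to $(\E,\D)$, and $\ov\kappa$ is the answer of $\E$ to its view.
By Lemma~\ref{lem:step}(2), $\ov{c\kappa}$ is a prefix of $\ov t$. So $c\kappa$ is a
path of $\D$, and therefore $c\kappa\in\D$.
\end{proof}

\begin{prop}\label{prop:arena}
Let $A$ be a finite arena.
\begin{enumerate}
\item $\sem A=\sem{\ov A}^\perp$. In particular $\sem A$ is a behaviour, and its
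orthogonal is $\sem{\ov A}$.
\item A behaviour $\B$ on the base of $A$ equals $\sem A$ if and only if $W_\B=\Pl(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Lemma~\ref{lem:sound} gives $\sem A\subseteq\sem{\ov A}^\perp$. Conversely, let
$\D\in\sem{\ov A}^\perp$ and $Y=\{\T_s\ ;\ s\in\Pl(\ov A)\}\subseteq\sem{\ov A}$. All
paths of members of $Y$ are over $\ov A$, so the disputes of $\D$ with them are over
$A$. By Lemma~\ref{lem:recognize}, $\D\in\sem A$.

(2) By (1) and Lemma~\ref{lem:sound}, $W_{\sem A}\subseteq\Pl(A)$. Equality holds
because $s\in\Pl(A)$ is the dispute of $\T_s\in\sem A$ and $\T_{\ov s}\in\sem{\ov A}$.
Conversely, suppose that $W_\B=\Pl(A)$. Lemma~\ref{lem:recognize} with $Y=\B^\perp$
gives $\B\subseteq\sem A$. Symmetrically $\B^\perp\subseteq\sem{\ov A}$, whence
$\sem A=\sem{\ov A}^\perp\subseteq\B^{\perp\perp}=\B$.
\end{proof}

\section{Characterizing MALL Behaviours}\label{sec:mall}

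\subsection{Linear Connectives}

In a chronicle that begins with $(+,\xi,I)(-,\xi.i,J)$, all later foci extend $\xi.i$,
as one sees by following justifiers. So a design on $\vdash\xi$ other than $\Dai$
amounts to a first action $(+,\xi,I)$ together with an arbitrary family of designs
$\D_i$ on the bases $\xi.i\vdash$, for $i\in I$. We write it
$(+,\xi,I)(\D_i)_{i\in I}$.

The \emph{directory} of a behaviour on $\vdash\xi$ is the set of ramifications $I$ that
occur in this way in its designs. Two behaviours on $\vdash\xi$ are \emph{disjoint} if
their directories are disjoint. They are \emph{alien} if $I\cap J=\emptyset$ for all
$I$ in the first directory and $J$ in the second.

\begin{defi}[Connectives]
The tensor of two positive designs is $\Dai$ if one of them is $\Dai$. Otherwise, for
$I\cap J=\emptyset$, it is
\[
(+,\xi,I)(\D_i)_{i\in I}\otimes(+,\xi,J)(\D_j)_{j\in J}
=(+,\xi,I\cup J)(\D_k)_{k\in I\cup J}.
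\]
For behaviours $\bP,\bQ$ on $\vdash\xi$ and $\bN$ on $\xi.i\vdash$, put
\begin{align*}
\mathbf 0&=\{\Dai\},\qquad \mathbf 1=\{\Dai,\ (+,\xi,\emptyset)()\},\\
\dn\bN&=\{(+,\xi,\{i\})(\D)\ ;\ \D\in\bN\}^{\perp\perp},\\
\bP\oplus\bQ&=(\bP\cup\bQ)^{\perp\perp}&&\text{if $\bP,\bQ$ are disjoint},\\
\bP\otimes\bQ&=\{\D\otimes\E\ ;\ \D\in\bP,\ \E\in\bQ\}^{\perp\perp}
&&\text{if $\bP,\bQ$ are alien}.
\end{align*}
The negative operations are their De Morgan duals: $\top=\mathbf 0^\perp$,
$\bot=\mathbf 1^\perp$, $\up\bP=(\dn(\bP^\perp))^\perp$,
$\bM\with\bN=(\bM^\perp\oplus\bN^\perp)^\perp$ and
$\bM\parr\bN=(\bM^\perp\otimes\bN^\perp)^\perp$.
A \emph{MALL behaviour} is one generated by the grammar
\begin{equation}\label{eq:grammar}
\begin{aligned}
\bP&::=\mathbf 0\mid\mathbf 1\mid\dn\bN\mid\bN^\perp\mid\bP\otimes\bP\mid\bP\oplus\bP,\\
\bN&::=\top\mid\bot\mid\up\bP\mid\bP^\perp\mid\bN\parr\bN\mid\bN\with\bN.
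\end{aligned}
\end{equation}
\end{defi}

\begin{prop}\label{prop:grammar}
The MALL behaviours are exactly the sets $\sem A$ where $A$ is a finite arena.
\end{prop}

\begin{proof}
An arena $A$ on $\vdash\xi$ amounts to the set $\dir A=\{I\ ;\ (+,\xi,I)\in A\}$
together with an arbitrary family of arenas
\[
A_{I,i}=\{t\text{ on }\xi.i\vdash\ ;\ (+,\xi,I)\,t\in A\}
\qquad(I\in\dir A,\ i\in I).
\]
For a chronicle $c$ on $\xi.i\vdash$ with $i\in I$, the chronicle $(+,\xi,I)c$ is over
$A$ exactly when $I\in\dir A$ and $c$ is over $A_{I,i}$. So for a design
$(+,\xi,I)(\D_i)_{i\in I}$, condition $(+)$ at $\epsilon$ says that $I\in\dir A$, and
the remaining conditions say that $\D_i\in\sem{A_{I,i}}$ for all $i\in I$. That is,
\begin{equation}\label{eq:unfold}
\sem A=\{\Dai\}\cup
\bigl\{(+,\xi,I)(\D_i)_{i\in I}\ ;\ I\in\dir A,\ \D_i\in\sem{A_{I,i}}\bigr\}.
\end{equation}
No $\sem{A_{I,i}}$ is empty, by Lemma~\ref{lem:test}. Hence, for finite $A$, the
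directory of $\sem A$ is $\dir A$.

Let $A,A'$ be finite arenas on $\vdash\xi$, and $C$ a finite arena on $\xi.i\vdash$.
Define the finite arena $\dn C$ by $\dir\dn C=\{\{i\}\}$ and $(\dn C)_{\{i\},i}=C$. When
$\sem A$ and $\sem{A'}$ are alien, define the finite arena $A\otimes A'$ by
\[
\dir(A\otimes A')=\{I\cup J\ ;\ I\in\dir A,\ J\in\dir A'\},\qquad
(A\otimes A')_{I\cup J,k}=
\begin{cases}A_{I,k}&\text{if }k\in I,\\ A'_{J,k}&\text{if }k\in J.\end{cases}
\]
This is unambiguous because, by alienness, $I\cup J$ determines $I$ and $J$. Then
\begin{equation}\label{eq:connectives}
\begin{gathered}
\mathbf 0=\sem{\{\epsilon\}},\qquad
\mathbf 1=\sem{\{\epsilon,(+,\xi,\emptyset)\}},\qquad
\dn\sem C=\sem{\dn C},\\
\sem A\oplus\sem{A'}=\sem{A\cup A'},\qquad
\sem A\otimes\sem{A'}=\sem{A\otimes A'},
\end{gathered}
\end{equation}
whenever the left-hand sides are defined. Indeed, \eqref{eq:unfold} shows in each case
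that the right-hand side is the set that defines the left-hand side, before any closure
is taken. (For the shift one must add $\Dai$, which does not change the orthogonal.)
The right-hand side is a behaviour by Proposition~\ref{prop:arena}(1), so the closure
adds nothing.

By \eqref{eq:connectives} and $\sem A^\perp=\sem{\ov A}$, every MALL behaviour is the
behaviour of a finite arena. Conversely, a finite arena $A$ on $\vdash\xi$ is the union
over $I\in\dir A$ of the arenas $\bigotimes_{i\in I}\dn A_{I,i}$. So
\eqref{eq:connectives} gives
\[
\sem A=\bigoplus_{I\in\dir A}\ \bigotimes_{i\in I}\ \dn\bigl(\sem{\ov{A_{I,i}}}^\perp\bigr),
\]
where an empty sum is $\mathbf 0$ and an empty tensor is $\mathbf 1$. The factors of
each tensor are alien and the summands are disjoint. Each $\ov{A_{I,i}}$ is an arena on
a positive base and has fewer elements than $A$. By induction, $\sem A$ is a MALL
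behaviour. On a negative base, use $\sem A=\sem{\ov A}^\perp$.
\end{proof}

\subsection{Regular Behaviours}

\begin{defi}[Shuffle]\label{def:shuffle}
Let $ru$ and $rv$ be legal paths, where $r$ is positive-ended and $u,v$ have no focus
in common. Cut $u$ and $v$ into blocks $\kappa^-\kappa^+$. If both end with $\daimon$,
discard the last block of one of them. A \emph{shuffle} of $ru$ and $rv$ is $r$
followed by an interleaving of the two lists of blocks in which $\daimon$, if present,
comes last.
\end{defi}

\begin{defi}[Regularity~\cite{FQ18}]
A behaviour $\B$ is \emph{regular} if each of $V=V_\B$ and $V=V_{\B^\perp}$ is:
\begin{itemize}
\item \emph{prefix-closed}: it contains the positive-ended prefixes of its elements;
\item \emph{daimon-closed}: $p\kappa^+\in V$ implies $p\daimon\in V$;
\item \emph{view-closed}: $p\in V$ implies $\view p\in V$;
\item \emph{shuffle-closed}: it contains every legal shuffle of two of its elements.
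\end{itemize}
\end{defi}

\begin{prop}\label{prop:regular}
A behaviour $\B$ is regular if and only if $W_\B=\Pl(A)$ for some arena $A$.
\end{prop}

\begin{proof}
($\Leftarrow$) The sets $V_\B$ and $V_{\B^\perp}$ consist of all the legal paths over
$A$ and over $\ov A$ respectively. Each of the four operations produces a legal path,
and by $(\ast)$ it preserves being over an arena. For the shuffle, note that the result
is covered by two subsequences that are prefixes of the two arguments.

($\Rightarrow$) Write $W=W_\B$. This set contains $\epsilon$. It is closed under
prefixes: for a prefix $r$ of $s\in W$, either $r$ or $\ov r$ is positive-ended, and
prefix closure of $V_\B$ or of $V_{\B^\perp}$ applies. So the trivial plays of $W$ form
an arena $A$. We prove that for every play $s$,
\[
s\in W\iff s\text{ is over }A,
\]
by induction on the length of $s$. The statement is unchanged when $(\B,A,s)$ is
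replaced by $(\B^\perp,\ov A,\ov s)$, and we carry out the induction for both at once.

If $s$ is trivial, its threads are its non-empty prefixes, and the equivalence is clear.

Otherwise $s$ has a \emph{jump}, that is, an action other than the first that is not
justified by its predecessor. Let $\kappa$ be the last jump. By duality we may assume
that $\kappa$ is negative. Write
\[
s=r\,u\,t,
\]
where $r$ ends with the justifier of $\kappa$ and $t$ begins with $\kappa$. Then
$u\neq\epsilon$, and both $r$ and $ru$ are positive-ended. In the sequence $rt$, every
action of $t$ is justified by its predecessor, so $rt$ is a play. Also
$\view s=\view r\,t$. The three plays $ru$, $rt$ and $\view r\,t$ are shorter than $s$.

Suppose that $s\in W$. Then $ru\in W$ by prefix closure, and $\view r\,t\in W$ by view
closure applied to $\wh s$. By induction both are over $A$. Together they contain all
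the actions of $s$, so $s$ is over $A$ by $(\ast)$.

Suppose that $s$ is over $A$. Then so are $ru$ and $rt$ by $(\ast)$, and by induction
they belong to $W$. Thus $ru\in V_\B$ and $\wh{rt}=rt'\in V_\B$, where $t'$ is $t$ or
$t\daimon$. Now $u$ and $t'$ have no focus in common, so $\wh s=rut'$ is a legal
shuffle of $ru$ and $rt'$. Hence $s\in W$.
\end{proof}

The characterization now follows.

\begin{thm}[Fouquer\'e and Quatrini]\label{thm:main}
A behaviour $\B$ is regular and finite if and only if it is generated by the
grammar~\eqref{eq:grammar}.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:regular} and Lemma~\ref{lem:finite}, $\B$ is regular and
finite exactly when $W_\B=\Pl(A)$ for an arena $A$ with $\Pl(A)$ finite, that is, for a
finite arena $A$. By Proposition~\ref{prop:arena}(2), this means that $\B=\sem A$ for a
finite arena $A$. By Proposition~\ref{prop:grammar}, this means that $\B$ is generated
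by the grammar.
\end{proof}

\section{Conclusion}

A finite regular behaviour, a finite arena and a MALL behaviour are three presentations
of one object. The proof also shows how to pass between them. The trivial plays of
$W_\B$ form the arena, and the arena is the syntax tree of a formula in normal form, a
sum of tensors of shifts. Internal completeness for MALL behaviours is obtained along
the way, in~\eqref{eq:unfold} and~\eqref{eq:connectives}.

Proposition~\ref{prop:regular} does not assume finiteness, so every regular behaviour
has an arena. For an infinite arena, interaction need not terminate and the proof of
Lemma~\ref{lem:sound} no longer applies. This is the point to be addressed in an
extension to formulas with fixed points, such as the one suggested by
Pavaux~\cite{Pav17}.

\begin{thebibliography}{FQ18}

\bibitem[And92]{And92}
J.-M. Andreoli. Logic programming with focusing proofs in linear logic.
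\emph{Journal of Logic and Computation}, 2(3):297--347, 1992.

\bibitem[BF11]{BF11}
M. Basaldella and C. Faggian. Ludics with repetitions (exponentials, interactive types
and completeness). \emph{Logical Methods in Computer Science}, 7(2:13), 2011.

\bibitem[BT10]{BT10}
M. Basaldella and K. Terui. On the meaning of logical completeness.
\emph{Logical Methods in Computer Science}, 6(4:11), 2010.

\bibitem[FH02]{FH02}
C. Faggian and M. Hyland. Designs, disputes and strategies. In \emph{CSL 2002}. Also
Technical Report UCAM-CL-TR-535, University of Cambridge, 2002.

\bibitem[FQ13]{FQ13}
C. Fouquer\'e and M. Quatrini. Incarnation in Ludics and maximal cliques of paths.
\emph{Logical Methods in Computer Science}, 9(4:6), 2013.

\bibitem[FQ18]{FQ18}
C. Fouquer\'e and M. Quatrini. Study of behaviours via visitable paths.
\emph{Logical Methods in Computer Science}, 14(2:7), 2018. arXiv:1403.3772.

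\bibitem[Gir01]{Gir01}
J.-Y. Girard. Locus solum: from the rules of logic to the logic of rules.
\emph{Mathematical Structures in Computer Science}, 11(3):301--506, 2001.

\bibitem[HO00]{HO00}
J.~M.~E. Hyland and C.-H.~L. Ong. On full abstraction for PCF: I, II, and III.
\emph{Information and Computation}, 163(2):285--408, 2000.

\bibitem[Lau02]{Lau02}
O. Laurent. Polarized games. In \emph{LICS 2002}, pages 265--274.

\bibitem[NT20]{NT20}
A. Naibo and Y. Takahashi. Harmony in the light of computational Ludics. In
\emph{Linearity \& TLLA 2020}. arXiv:2112.14967.

\bibitem[Pav17]{Pav17}
A. Pavaux. Inductive and functional types in Ludics. In \emph{CSL 2017}, LIPIcs 82,
pages 34:1--34:20. Extended version: arXiv:1707.08925.

\bibitem[Ter11]{Ter11}
K. Terui. Computational Ludics. \emph{Theoretical Computer Science},
412(20):2048--2071, 2011.

\end{thebibliography}

\appendix
\section{Annex: Comparison of Conventions}

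\subsection{Designs and Orthogonality}
In~\cite{Gir01,FQ18} chronicles are non-empty. We add $\epsilon$ to every design, which
lets (D1) express the comparability, positivity and totality conditions together.
Condition (D2) is propagation.

Our definition of orthogonality is that of~\cite[Section~2.2]{FQ18}: some
positive-ended path of one design has its dual in the other. This is the usual
presentation by paths of Girard's normalization; see also~\cite{FH02,FQ13}
and~\cite[Section~3.1]{Pav17}. If $s$ is the dispute of $(\D,\E)$, then $\wh s$ is the
interaction path written $\langle\D\leftarrow\E\rangle$ in~\cite{FQ18}, and
$V_{\B^\perp}$ is the set written $\widetilde{V_\B}$ there.

\subsection{Shuffles}
In~\cite[Section~2.1]{FQ18} the shuffle of $ru$ and $rv$ is defined when $u$ and $v$
are negative paths on disjoint bases, and such bases may contain several addresses. For
legal paths $ru$ and $rv$ this is the condition of Definition~\ref{def:shuffle}, as we
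now check.

Take as base of $u$ the foci of those of its actions that are not justified within $u$.
The view of a prefix of $u$ is the restriction to $u$ of the view of the corresponding
prefix of $ru$. So $u$ is a path on this base, and likewise for $v$. If $u$ and $v$
share a focus $\sigma$, then the shortest address between $\xi$ and $\sigma$ that is
not a focus of $r$ lies in both bases. Conversely, suppose that they share no focus.
Then the two bases share no address. Nor can an address of one be a strict prefix of an
address of the other, since it would then be a focus of $r$. So the bases are disjoint.

A variant of the shuffle in~\cite{FQ18} merges two first actions $(+,\xi,I)$ and
$(+,\xi,J)$ into $(+,\xi,I\cup J)$. It serves there to describe the tensor of two
behaviours, and is not part of the closure condition in the definition of regularity.

\end{document}
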